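\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Faster-than-Nyquist Signaling with Large Constellations: The Mazo Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mazo limit is the smallest pulse spacing down to which uncoded linear
modulation keeps the minimum distance of orthogonal signaling. It is determined
here in the limit of large constellations, for root-raised cosine pulses with
any roll-off factor $\beta\in[0,1]$.

No distance is lost at any normalized spacing $\tau\in[1/(1+\beta),1]$, whatever
the constellation. Hence, the whole excess bandwidth can be converted into
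symbol rate. The threshold is sharp: the Mazo limit of $M$-ary pulse amplitude
modulation (PAM) converges to $1/(1+\beta)$. For every $\beta<1$, including the
sinc pulse, the convergence is so slow that signaling at the Mazo limit carries
an unbounded number of additional bits per Nyquist dimension as $M$ grows. This
number is at most $(1+o(1))\log_2\ln M$. Its divergence follows from an
uncertainty principle for integer sequences.

The analysis is extended to packing in time and frequency. Gaussian pulses on a
square lattice keep the full minimum distance for all constellations if and only
if the density is at most one.

\vspace{3mm}
\emph{Index Terms}: Excess bandwidth, faster-than-Nyquist signaling, Gabor
systems, integer polynomials, intersymbol interference, Mazo limit, minimum
distance, pulse shaping.
\end{abstract}

\section{Introduction}

Pulses that are sent faster than orthogonality permits interfere with each
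other, but the interference need not reduce the minimum Euclidean distance
between signals. Mazo \cite{mazo} discovered this effect for binary symbols and
sinc pulses. His computations indicated that the spacing can be reduced to about
$0.802$ times the Nyquist interval. The threshold was established rigorously by
Mazo and Landau \cite{ml} and by Hajela \cite{hajela}, and it now bears Mazo's
name.

Practical pulses have excess bandwidth. Liveris and Georghiades \cite{lg}
computed the binary Mazo limits of root-raised cosine pulses. The values are
$0.779$ for roll-off $0.1$ and $0.703$ for roll-off $0.3$; see also the survey
\cite{survey}. Rusek and Anderson studied nonbinary alphabets \cite{ra08} and
introduced a two-dimensional Mazo limit, in which subcarriers are compressed as
well \cite{ra05,ra09m}. These results rest on searches over error sequences.
Each search treats one pulse, one spacing, and one alphabet, and the number of
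error sequences grows with the size of the alphabet. Searches therefore cannot
tell what remains of the effect for large constellations. Whether faster
signaling is competitive with multilevel signaling was already questioned by
Foschini \cite{foschini}.

For capacity, the role of the excess bandwidth is well understood. It yields
additional dimensions until the spacing reaches $1/(1+\beta)$, and at fixed
power nothing is gained beyond that point \cite{ra09c,zhang}. This does not
settle the question of distance, since the additional dimensions are weak. At
spacing $1/(1+\beta)$ with $\beta>0$, the folded spectrum has a zero, so the
smallest eigenvalue of the channel gives no bound at all. The classical bound
through the first error symbol and the minimum-phase factor of the channel
\cite{forney,messerschmitt} does not suffice either. For $\beta=1$ it allows a
loss of 3~dB.

The main contribution of this paper is to determine the Mazo limit for large
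constellations at every roll-off factor. To the best of our knowledge, neither
the absence of a loss on the whole interval $[1/(1+\beta),1]$ for all
constellations, nor the divergence of the additional rate at the Mazo limit, nor
an exact two-dimensional threshold was known before.

Two of our tools come from number theory. The use of Minkowski's theorem to
produce small integer polynomials goes back to Hilbert and Fekete
\cite{fekete,pritsker}. The qualitative fact that unbounded alphabets lose their
distance once the spectrum has a gap is a consequence of Fekete's work, and our
contribution on this side is the estimate of the alphabet size. In the other
direction, we use Cantor's rationality theorem \cite{cantor}. A related rigidity
of integer-valued stationary processes with a spectral gap was found by
Borichev, Sodin, and Weiss \cite{bsw}.

Section~\ref{sec:main} previews the results. Sections~\ref{sec:notation} and
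\ref{sec:model} fix the notation and the model. Section~\ref{sec:excess} treats
signaling within the excess bandwidth and Section~\ref{sec:beyond} treats
signaling beyond it. Section~\ref{sec:tf} extends the analysis to
time-frequency packing, and Section~\ref{sec:concl} concludes. The longer proofs
are given in the appendices.

\section{Main Results}\label{sec:main}

One case can be solved by inspection, and it shows the mechanism.

\begin{proposition}\label{prop:one}
For roll-off $\beta=1$, no constellation loses distance at spacing $1/2$, and
every constellation loses distance at any smaller spacing.
\end{proposition}
\begin{IEEEproof}
Let the constellation have minimum distance one. At spacing $1/2$, adjacent
pulses have correlation $1/2$ and all other pairs are orthogonal. Thus, a finite
error sequence $(p_k)$ has energy $\frac12\sum_k|p_k+p_{k+1}|^2$. Its first and
its last nonzero entry each contribute at least $1/2$. At spacing $\tau<1/2$,
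the correlation $\int_{-1}^1\cos^2(\pi f/2)\cos(2\pi f\tau)\dd f$ exceeds $1/2$.
Then the error sequence $(p_0,-p_0)$ with $|p_0|=1$ has energy less than one.
\end{IEEEproof}

The interior of the error sequence plays no role in this proof. It can be hidden
at the zero of the spectrum, while the two ends cannot. Our first result is that
the two ends pay for the full distance at every roll-off factor and at every
spacing between $1/(1+\beta)$ and one. No structure of the constellation is
needed.

At smaller spacings, the folded spectrum vanishes on an interval. A large
alphabet can hide almost all the energy of an error sequence in this gap, ends
included. Therefore, the Mazo limit of $M$-PAM tends to $1/(1+\beta)$.

Counting dimensions suggests that a gap of relative width $\varepsilon$ can be
tolerated as long as $\varepsilon\ln M$ stays below some constant. Our second
result is that no such constant exists when $\beta<1$. For any fixed value of
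$\varepsilon\ln M$ and large $M$, the distance is fully preserved. The reason is
arithmetic: an integer sequence with bounded energy outside a narrow band must
be sparse, unless its entries are extremely large.

The third result concerns Gaussian pulses on a square time-frequency lattice.
At the critical density, they do not form a Riesz basis, by the Balian--Low
theorem \cite{groechenig}. Nevertheless, they keep the full minimum distance for
every constellation, and no larger density has this property.

\section{Notation and Some Useful Definitions}\label{sec:notation}

We write $\T=\mathbb{R}/\Z$, represent its points by $x\in[-\frac12,\frac12]$,
and set $z=e^{2\pi ix}$. Integrals without limits are over $\T$, and $\|\cdot\|$
is the $L^2$ or $\ell^2$ norm. A finite sequence $(p_0,\dots,p_n)$ is identified
with the polynomial $p=\sum_kp_kz^k$. The Hardy space $H^2$ consists of the
functions in $L^2(\T)$ whose Fourier coefficients of negative index vanish. They
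are also regarded as analytic functions of $\zeta$ in the unit disk.

\begin{definition}
For $0<\varepsilon<1$, the \emph{gap} $J_\varepsilon\subset\T$ is the open
interval of length $\varepsilon$ centered at $\frac12$. The energy of a
polynomial $q$ outside the gap is
\[
A_\varepsilon(q)=\int_{\T\setminus J_\varepsilon}|q|^2\dd x .
\]
For $\varepsilon<\varepsilon'<1$, the \emph{trapezoid}
$\chi_{\varepsilon,\varepsilon'}$ is the continuous function that equals one on
$J_\varepsilon$, vanishes outside $J_{\varepsilon'}$, and is linear on the two
intervals in between.
\end{definition}

Note that $\int\chi_{\varepsilon,\varepsilon'}=(\varepsilon+\varepsilon')/2$ and
$\|\chi_{\varepsilon,\varepsilon'}'\|^2=4/(\varepsilon'-\varepsilon)$.

\section{System Model}\label{sec:model}

The transmitted signal is $\sum_kb_kh(t-k\tau)$. The symbols $b_k$ belong to a
finite constellation $\mathcal A\subset\C$, scaled to have minimum distance one.
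The pulse $h$ has unit energy and the raised cosine energy spectrum
\[
G(f)=\begin{cases}
1, & |f|\le\frac{1-\beta}2,\\
\cos^2\!\Big(\frac{\pi}{2\beta}\big(|f|-\frac{1-\beta}2\big)\Big),
 & \frac{1-\beta}2<|f|\le\frac{1+\beta}2,\\
0,&\text{otherwise.}
\end{cases}
\]
The case $\beta=0$ is the sinc pulse. Signaling is orthogonal for $\tau=1$. We
put
\[
\tau_*=\frac1{1+\beta},\qquad \lambda=\frac{2\beta}{1+\beta}=2(1-\tau_*)\in[0,1].
\]
Thus, $1/\tau_*$ is the Nyquist rate of the total occupied band.

Two symbol sequences that differ in finitely many places have a difference
$p=(p_0,\dots,p_n)$ with $p_0p_n\ne0$, up to a shift. The squared distance of
the two signals is
\begin{equation}\label{eq:energy}
E_\tau(p)=\Big\|\sum_kp_kh(\cdot-k\tau)\Big\|^2=\int S_\tau(x)|p(z)|^2\dd x,
\qquad
S_\tau(x)=\frac1\tau\sum_{k\in\Z}G\Big(\frac{x+k}\tau\Big),
\end{equation}
where $S_\tau$ is the folded spectrum. Let $d^2(\mathcal A,\tau)$ be the infimum
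of $E_\tau(p)$ over all nonzero finite sequences with entries in
$\mathcal A-\mathcal A$. A single error shows that $d(\mathcal A,\tau)\le1$. The
Mazo limit is
\[
\tau(\mathcal A)=\inf\{t>0:\ d(\mathcal A,\tau)=1\text{ for all }\tau\in[t,1]\}.
\]
We write $\tau_M$ for the Mazo limit of $M$-PAM. Its error sequences are the
integer sequences with $|p_k|\le M-1$. Since $G$ is even, the energies of the
real and imaginary parts of $p$ add up. Hence, square $M^2$-ary quadrature
amplitude modulation (QAM) has the same Mazo limit.

\section{Signaling Within the Excess Bandwidth}\label{sec:excess}

The following theorem is proven in Appendix~\ref{app:ends}.

\begin{theorem}\label{th:ends}
Let $0\le\beta\le1$ and $\tau_*\le\tau\le1$. Then every complex sequence
$p=(p_0,\dots,p_n)$ satisfies
\begin{equation}\label{eq:ends}
E_\tau(p)\ge\tfrac12\big(|p_0|^2+|p_n|^2\big).
\end{equation}
\end{theorem}

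The bound depends neither on the length nor on the interior of the sequence.
The two ends of an error sequence have modulus at least one, which gives the
next statement.

\begin{corollary}\label{cor:all}
Every constellation satisfies $\tau(\mathcal A)\le1/(1+\beta)$. For $\beta=1$,
every constellation has the Mazo limit $1/2$.
\end{corollary}

The second part uses Proposition~\ref{prop:one}. As an example, roll-off $0.35$
allows 35\% more symbols at full minimum distance for any phase shift keying,
QAM, or irregular constellation.

Theorem~\ref{th:ends} does not require the symbols to come from one transmitter.
Let $K$ users send the same pulse with symbol period $K\tau$ and with the delays
$0,\tau,\dots,(K-1)\tau$. Their constellations, gains, and carrier phases may
differ, provided that each received constellation has minimum distance at least
one. For $\tau\in[\tau_*,1]$, the joint minimum distance is then at least one as
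well. Staggered users can thus fill the occupied band up to its Nyquist rate.

\section{Signaling Beyond the Excess Bandwidth}\label{sec:beyond}

Let $\tau=(1-\varepsilon)\tau_*$ with $0<\varepsilon<1$. Then
$S_\tau(x)=G(x/\tau)/\tau$ for $|x|\le\frac12$, and $S_\tau$ vanishes on the gap
$J_\varepsilon$. At its Mazo limit, $M$-PAM carries $(\tau_*/\tau_M)\log_2M$
bits per Nyquist dimension of the occupied band. Ideal sinc signaling in the
same band carries $\log_2M$ bits at the same distance. We call the difference
\[
\Delta_M=\Big(\frac{\tau_*}{\tau_M}-1\Big)\log_2M
\]
the \emph{surplus}. It is nonnegative by Corollary~\ref{cor:all}, and it is zero
for $\beta=1$.

\begin{theorem}\label{th:limit}
Let $M\to\infty$ with $\beta$ fixed.
\begin{enumerate}
\item For $0\le\beta\le1$, we have $\Delta_M\le(1+o(1))\log_2\ln M$. In
particular,
\[
\lim_{M\to\infty}\tau_M=\frac1{1+\beta}.
\]
\item For $0\le\beta<1$, we have $\Delta_M\to\infty$.
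\end{enumerate}
\end{theorem}

Theorem~\ref{th:limit} is proven in Appendix~\ref{app:limit}. Together with
Corollary~\ref{cor:all}, it shows that $[1/(1+\beta),1]$ is exactly the set of
spacings in $(0,1]$ at which no constellation loses distance. Indeed, the proof
of part~1 also applies to any fixed smaller spacing.

Part 2 says that the gain in symbol rate vanishes, but more slowly than any
multiple of $1/\ln M$. It does not contradict Shannon's formula, because the
minimum distance describes the limit of vanishing noise for a fixed
constellation. The tool behind part 2 is the following uncertainty principle.

\begin{theorem}\label{th:up}
For all $\gamma,K>0$ there is an $\varepsilon_0>0$ with the following property.
Let $0<\varepsilon\le\varepsilon_0$, and let $q$ be a polynomial of any degree
with integer coefficients such that
\begin{equation}\label{eq:hyp}
\max_k|q_k|\le e^{\gamma/\varepsilon},\qquad A_\varepsilon(q)\le K .
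\end{equation}
Then $\|q\|^2\le A_\varepsilon(q)+4K^2\varepsilon$.
\end{theorem}

The proof is given in Appendix~\ref{app:up}. The theorem fails for real
coefficients, since a long and slowly varying alternating sequence has almost
all its energy in the gap. It also fails without the bound on the coefficients,
as Lemma~\ref{lem:short} in Appendix~\ref{app:limit} shows.

\section{Extension to Time-Frequency Packing}\label{sec:tf}

Let $g(t)=2^{1/4}e^{-\pi t^2}$ and $a>0$. The symbol with index
$u=(u_1,u_2)\in\Z^2$ is carried by the pulse
\[
g_u(t)=e^{-\pi ia^2u_1u_2}\,e^{2\pi iau_2t}\,g(t-au_1).
\]
The density is $a^{-2}$ symbols per unit of time and bandwidth. A finitely
supported error array $p$ has energy $E(p)=\|\sum_up_ug_u\|^2$.

\begin{theorem}\label{th:tf}
\begin{enumerate}
\item If $a\ge1$, then $E(p)\ge1$ for every nonzero finite array whose nonzero
entries have modulus at least one. Hence, no constellation loses distance.
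\item If $a<1$, then the minimum distance of square $M^2$-QAM tends to zero as
$M\to\infty$.
\end{enumerate}
Both statements remain true if the pulses are multiplied by arbitrary phases.
\end{theorem}

Theorem~\ref{th:tf} is proven in Appendix~\ref{app:tf}. The threshold is again
the Nyquist density. The boundary of the support of the error array takes over
the role of the two ends in Theorem~\ref{th:ends}.

\section{Conclusions}\label{sec:concl}

\subsection{Arbitrary Constellations}

For root-raised cosine pulses, the spacing $1/(1+\beta)$ at which capacity
saturates is also the exact threshold for lossless signaling with all
constellations. For Gaussian pulses on square lattices, the threshold is the
critical density. Neither result needs a search over error sequences.

\subsection{Large PAM and QAM}

For $\beta<1$, the Mazo limit satisfies
\[
\frac{\omega(1)}{\ln M}\le1-(1+\beta)\tau_M\le(1+o(1))\frac{\ln\ln M}{\ln M},
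\]
where $\omega(1)$ tends to infinity with $M$. We have not determined the exact
order of the middle term. The lower bound is obtained by compactness and gives
no rate of divergence. Whether $\Delta_M$ grows like $\ln\ln M$ remains open.

\appendices

\section{Mathematical Tools}\label{app:tools}

We use three classical results.

\emph{Minkowski's theorem} \cite{cassels}. A positive definite real quadratic
form in $n$ variables with determinant $D$ takes a value at most $nD^{1/n}$ at
some nonzero integer vector.

\emph{Szeg\H{o}'s inequality} \cite[Ch.~6]{simon}. Let $w$ be positive and
Lipschitz on $\T$, with $\ln w=\sum_kc_kz^k$, and let $D_n$ be its Toeplitz
determinant of size $n$. Then $D_ne^{-nc_0}$ is nondecreasing in $n$, and the
strong Szeg\H{o} theorem gives its limit. Hence,
\begin{equation}\label{eq:szego}
\ln D_n\le nc_0+\sum_{k\ge1}k|c_k|^2 .
\end{equation}

\emph{Cantor's theorem} \cite{cantor}. A function of bounded characteristic in
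the unit disk that is analytic at the origin and has integer Taylor coefficients
is rational. Quotients of two functions in $H^2$ have bounded characteristic.

The next lemma applies the minimum-phase argument of \cite{forney,messerschmitt}
to both ends of a sequence, for a family of spectra in which the two
contributions are exactly orthogonal.

\begin{lemma}\label{lem:notch}
Let $P>0$, $Q\ge0$, and $n\ge1$. Every complex sequence $(p_0,\dots,p_n)$
satisfies
\[
\int\frac{|p(z)|^2}{P^2+Q^2\tan^2\pi x}\dd x\ge\frac{|p_0|^2+|p_n|^2}{(P+Q)^2}.
\]
\end{lemma}
\begin{IEEEproof}
The case $Q=0$ is Parseval's identity. Let $Q>0$ and put
$\rho=(P-Q)/(P+Q)\in(-1,1)$. Then
\begin{equation}\label{eq:notch}
\frac1{P^2+Q^2\tan^2\pi x}=\frac{|1+z|^2}{(P+Q)^2|1+\rho z|^2}.
\end{equation}
Put $q=(1+z)p$, so that $q_0=p_0$ and $q_{n+1}=p_n$, and let
\[
F=\frac q{1+\rho z},\qquad v=z^n\frac{z+\rho}{1+\rho z}.
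\]
The function $v$ has modulus one on $\T$, belongs to $H^2$, and vanishes at the
origin. Thus, $1$ and $v$ are orthonormal. Moreover, $\langle F,1\rangle=q_0$
and
\[
\langle F,v\rangle=\int\frac{q(z)z^{-n-1}}{1+\rho\bar z}\dd x
=\sum_{j\ge0}(-\rho)^jq_{n+1+j}=q_{n+1}.
\]
Bessel's inequality gives $\|F\|^2\ge|p_0|^2+|p_n|^2$, which is the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:pulse}
For $|x|<\frac12$ and $0<\nu\le1$,
\[
G(\nu x/\tau_*)\ge(1+\lambda^2\tan^2\pi x)^{-\nu^2}.
\]
In particular, $G(x/\tau_*)\ge\cos^2\pi x$.
\end{lemma}
\begin{IEEEproof}
For $\beta=0$, the left side equals one. Let $\beta>0$, $x\ge0$, and
$y=\frac12-x$. Then $G(x/\tau_*)=\cos^2\psi(x)$ with
$\psi(x)=\max\{0,\frac\pi2-\frac{\pi y}\lambda\}$. The function $t\cot t$
decreases on $(0,\frac\pi2]$. Hence, for $y\le\lambda/2$,
\[
\tan\psi(x)=\cot(\pi y/\lambda)\le\lambda\cot\pi y=\lambda\tan\pi x .
\]
For $y>\lambda/2$, the left side is zero. This proves the case $\nu=1$. Since
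$\psi$ is convex and $\psi(0)=0$, we have $\psi(\nu x)\le\nu\psi(x)$. The power
series of $-\ln\cos t$ starts with $t^2$ and has nonnegative coefficients.
Therefore, $\cos(\nu\psi)\ge(\cos\psi)^{\nu^2}$, and the general case follows.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:ends}}\label{app:ends}

For $n=0$, equality holds in \eqref{eq:ends}. Let $n\ge1$ and
$\nu=\tau_*/\tau\le1$. We distinguish two cases.

\emph{Case 1: $\nu\ge2/3$.} Put $\alpha=\nu^2\in[\frac49,1]$ and
$X=1+\lambda^2\tan^2\pi x$. Keeping only the term $k=0$ of $S_\tau$ and using
Lemma~\ref{lem:pulse}, we get $1/S_\tau\le\tau X^\alpha$. The concave function
$X^\alpha$ lies below its tangent at $X_0=(1+\alpha)/\alpha$, so
\[
X^\alpha\le X_0^{\alpha-1}\big((1-\alpha)X_0+\alpha X\big)
=\frac{X_0^{\alpha-1}}\alpha\big(1+\alpha^2\lambda^2\tan^2\pi x\big).
\]
Thus, $1/S_\tau\le P^2+Q^2\tan^2\pi x$ with $P^2=\tau X_0^{\alpha-1}/\alpha$ and
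$Q=\alpha\lambda P$. By Lemma~\ref{lem:notch}, it remains to show that
$(P+Q)^2\le2$. Since $\tau=(2-\lambda)/(2\sqrt\alpha)$,
\[
(P+Q)^2=\tfrac12(2-\lambda)(1+\alpha\lambda)^2\,
\alpha^{-\alpha-1/2}(1+\alpha)^{\alpha-1}.
\]
The inequality of the arithmetic and geometric means, applied to
$2\alpha(2-\lambda)$, $1+\alpha\lambda$, and $1+\alpha\lambda$, gives
\begin{equation}\label{eq:amgm}
(2-\lambda)(1+\alpha\lambda)^2\le\frac4\alpha\Big(\frac{1+2\alpha}3\Big)^3 .
\end{equation}
Hence, $(P+Q)^2\le2e^{L(\alpha)}$ with
\[
L(\alpha)=3\ln\frac{1+2\alpha}3-\Big(\alpha+\frac32\Big)\ln\alpha
-(1-\alpha)\ln(1+\alpha).
\]
On $(0,1]$ we have $(1+2\alpha)^2\ge8\alpha$ and $3+\alpha\ge(1+\alpha)^2$.
Therefore,
\[
L''(\alpha)=\frac3{2\alpha^2}-\frac1\alpha+\frac{3+\alpha}{(1+\alpha)^2}
-\frac{12}{(1+2\alpha)^2}\ge\frac{(1-\alpha)(3-2\alpha)}{2\alpha^2}\ge0 .
\]
Finally, $L(1)=0$ and
\[
L(\tfrac49)=3\ln\tfrac{17}{27}+\tfrac{35}{18}\ln\tfrac94-\tfrac59\ln\tfrac{13}9
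<-1.387+1.577-0.204<0 .
\]
By convexity, $L\le0$ on $[\frac49,1]$.

\emph{Case 2: $\nu<2/3$.} Here $\beta>0$, because $\nu\ge\tau_*$. Put
$b=\beta\tau$ and $c=(1-\nu)/(2\nu)$. Since $\beta\tau_*\le\frac12$, we have
$b\le1/(2\nu)$ and thus $c\ge b/3$. Let $r$ be the nondecreasing function that
equals $\sin^2(\pi t/(2b))$ on $[0,b]$ and is constant on either side of this
interval. For $x=\frac12-y$ with $0\le y\le\frac12$, the terms $k=0$ and $k=-1$
in \eqref{eq:energy} give
\[
S_\tau(x)\ge r(c+y)+r(c-y)\ge r(\tfrac b3+y)+r(\tfrac b3-y).
\]
For $y\le b/3$, the right side equals $1-\frac12\cos(\pi y/b)\ge\frac12$. For
$y\ge b/3$, it is at least $r(2b/3)=\frac34$. Since $S_\tau$ is even,
$S_\tau\ge\frac12$ everywhere. Hence, $E_\tau(p)\ge\frac12\|p\|^2$, which
implies \eqref{eq:ends}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:up}}\label{app:up}

For a polynomial $q$, write $q=e+s$ on $\T$, where $s$ is the restriction of $q$
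to $J_\varepsilon$ and $e$ is its restriction to the complement. If $q$ has real
coefficients, the Fourier coefficients $e_k$ and $s_k$ are real. We first show
that the gap contributes little to the first nonzero coefficient.

\begin{lemma}\label{lem:first}
Given $\gamma,K>0$, the following holds for all sufficiently small
$\varepsilon$. If an integer polynomial $q$ satisfies \eqref{eq:hyp}, then
$|s_0|\le\frac18$.
\end{lemma}
\begin{IEEEproof}
Suppose that there are counterexamples along a sequence $\varepsilon\to0$. We
suppress the index of the sequence. Since $\|e\|^2\le K$, we may assume that $e$
converges weakly in $L^2(\T)$ to a function $e_\infty$. Also,
\begin{equation}\label{eq:sk}
|s_k|=|q_k-e_k|\le e^{\gamma/\varepsilon}+\sqrt K\qquad\text{for all }k\in\Z .
\end{equation}

\emph{Step 1: A causal filter.} Put $\Lambda=2\gamma/\varepsilon$,
$\chi=\chi_{2\varepsilon,3\varepsilon}$, and
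\[
\varphi(\zeta)=\exp\Big(-\Lambda\int\frac{z+\zeta}{z-\zeta}\,\chi(x)\dd x\Big),
\qquad|\zeta|<1 .
\]
Its boundary values are $\exp(-\Lambda(\chi+i\tilde\chi))$, where $\tilde\chi$
is the conjugate function. In particular, $|\varphi|\le1$. The measure
$\Lambda\chi\dd x$ has mass $5\gamma$ and concentrates at $z=-1$. Hence,
$\varphi$ converges locally uniformly in the disk to
\[
\Theta(\zeta)=\exp\Big(-5\gamma\,\frac{1-\zeta}{1+\zeta}\Big).
\]
The function $\Theta$ has no zero in the disk, and $|\Theta|=1$ almost
everywhere on $\T$. Thus, $\varphi\to\Theta$ weakly in $H^2$ and
$\|\varphi\|\le1=\|\Theta\|$. It follows that $\varphi\to\Theta$ in norm.

\emph{Step 2: The filter removes $s$.} Put
$\kappa=\chi_{\varepsilon,2\varepsilon}$, so that $\varphi s=(\varphi\kappa)s$.
By the Cauchy--Schwarz inequality, the Fourier coefficients of $\varphi\kappa$
have $\ell^1$ norm at most $\|\varphi\kappa\|+\|(\varphi\kappa)'\|$. On the
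support of $\kappa$ we have $|\varphi|=e^{-\Lambda}$. Moreover,
$\|\kappa'\|=\|\chi'\|=\|\tilde\chi'\|=2/\sqrt\varepsilon$. Together with
\eqref{eq:sk}, this shows that every Fourier coefficient of $\varphi s$ is
bounded in modulus by
\[
\big(e^{\gamma/\varepsilon}+\sqrt K\big)\,e^{-2\gamma/\varepsilon}
\Big(1+\frac{2+4\Lambda}{\sqrt\varepsilon}\Big),
\]
which tends to zero.

\emph{Step 3: The limit.} Since $\varphi$ converges in norm and $e$ converges
weakly, each Fourier coefficient of $\varphi e$ converges to the corresponding
coefficient of $f=\Theta e_\infty\in L^2(\T)$. By Step 2, the same holds for
$\varphi q=\varphi e+\varphi s$. As $\varphi q\in H^2$, we obtain $f\in H^2$.
The Taylor coefficients of $1/\varphi$ converge to those of $1/\Theta$.
Therefore, each coefficient $q_k$ converges to the $k$th Taylor coefficient of
\[
\xi=f/\Theta .
\]
These limits are integers, so $\xi$ is rational by Cantor's theorem. It has no
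pole in the open disk, since $\Theta$ has no zero there. It has no pole on the
circle, since its boundary function $e_\infty$ is square integrable. Hence,
$\xi$ is analytic in a neighborhood of the closed disk, and
\[
\lim q_0=\xi(0)=\int e_\infty\dd x=\lim e_0 .
\]
Thus, $s_0=q_0-e_0\to0$, a contradiction.
\end{IEEEproof}

Now let $\varepsilon$ be as in Lemma~\ref{lem:first}, and let $q\ne0$ satisfy
\eqref{eq:hyp}. Dividing by a power of $z$, we may assume that $q_0\ne0$. Since
$e_0=q_0-s_0$ and $|q_0|\ge1$,
\[
A_\varepsilon(q-q_0)=A_\varepsilon(q)-2q_0e_0+(1-\varepsilon)q_0^2
\le A_\varepsilon(q)-q_0^2+\tfrac14|q_0|\le A_\varepsilon(q)-\tfrac12q_0^2 .
\]
In particular, $q-q_0$ satisfies \eqref{eq:hyp} again. Removing the nonzero
coefficients one at a time gives $\|q\|^2\le2K$. For integer coefficients, this
implies $|q(z)|\le\sum_k|q_k|\le\|q\|^2\le2K$ on $\T$. Hence, the energy of $q$
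in the gap is at most $4K^2\varepsilon$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:limit}}\label{app:limit}

\subsection{Part 1}

\begin{lemma}\label{lem:short}
For every $\eta\in(0,1)$ there is a constant $C_\eta$ such that, for all $M\ge3$
and $0<\varepsilon<1$, some nonzero integer polynomial $p$ satisfies
\begin{equation}\label{eq:short}
A_\varepsilon(p)+M^{-2}\|p\|^2\le C_\eta(\ln M)^2M^{-2(1-\eta)\varepsilon}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\chi=\chi_{(1-\eta)\varepsilon,\varepsilon}$ and $w=2M^{-2\chi}$. The left
side of \eqref{eq:short} is at most $\int w|p|^2\dd x$. On real polynomials of
degree less than $n$, this is a positive definite form with determinant $D_n$.
The Fourier coefficients of $\ln w$ satisfy
\[
c_0\le\ln2-2(1-\eta)\varepsilon\ln M,\qquad
\sum_{k\ge1}k|c_k|^2\le4(\ln M)^2\|\chi\|\,\|\chi'\|\le\frac{8(\ln M)^2}{\sqrt\eta}.
\]
For $n=\lceil(\ln M)^2\rceil$, inequality \eqref{eq:szego} gives
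$D_n^{1/n}\le2e^{8/\sqrt\eta}M^{-2(1-\eta)\varepsilon}$. Minkowski's theorem
completes the proof.
\end{IEEEproof}

Fix $\eta\in(0,\frac12)$, and put $\varepsilon=(1+4\eta)\ln\ln M/\ln M$ and
$\tau=(1-\varepsilon)\tau_*$. Since $(1-\eta)(1+4\eta)>1$, the right side of
\eqref{eq:short} tends to zero. For large $M$, we then have $\|p\|<M$, so $p$ is
an error sequence of $M$-PAM. Its energy satisfies
$E_\tau(p)\le A_\varepsilon(p)/\tau<1$. Thus, $\tau_M\ge(1-\varepsilon)\tau_*$
and
\[
\Delta_M\le\frac\varepsilon{1-\varepsilon}\log_2M=(1+4\eta+o(1))\log_2\ln M .
\]
As $\eta$ is arbitrary, the bound on $\Delta_M$ follows. Together with
$\tau_M\le\tau_*$, it gives $\tau_M\to\tau_*$.

\subsection{Part 2}

Let $\beta<1$, fix $\gamma>0$, and put $\delta=\gamma/\ln M$. We show that, for
large $M$, no distance is lost at any spacing in $[(1-\delta)\tau_*,\tau_*)$. By
Theorem~\ref{th:ends}, this implies $\Delta_M\ge\gamma/\ln2$ for large $M$,
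which proves part~2.

Suppose the contrary. Then, along a sequence $M\to\infty$, there are spacings
$\tau=(1-\varepsilon)\tau_*$ with $0<\varepsilon\le\delta$ and error sequences
$p=(p_0,\dots,p_n)$ of $M$-PAM with $p_0p_n\ne0$ and $E_\tau(p)<1$. Necessarily,
$n\ge1$. Put $q=(1+z)p$.

\emph{Step 1: $q$ is bounded.} Let $y=\frac12-|x|\ge\delta$. By
Lemma~\ref{lem:pulse},
\[
S_\tau(x)\ge\cos^2\frac{\pi x}{1-\varepsilon}
=\sin^2\frac{\pi(y-\varepsilon/2)}{1-\varepsilon}
\ge\sin^2\frac{\pi y}2\ge\frac{\sin^2\pi y}4=\frac{|1+z|^2}{16}.
\]
Hence, $A_{2\delta}(q)\le16$. The coefficients of $q$ are at most
$2M\le M^2=e^{4\gamma/(2\delta)}$ in modulus. We apply Theorem~\ref{th:up} with
the constants $4\gamma$ and $16$ and the gap length $2\delta$. For large $M$, it
gives $\|q\|^2\le17$. Since the coefficients are integers, $|q(z)|\le17$ on $\T$.

\emph{Step 2: Comparison with the spacing $\tau_*$.} For $\alpha=1$ and
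$\lambda<1$, inequality \eqref{eq:amgm} is strict and reads
$\tau_*(1+\lambda)^2<2$. Put $P=\sqrt{\tau_*}$ and choose $Q>\lambda P$ with
$(P+Q)^2<2$. Let $W=(P^2+Q^2\tan^2\pi x)^{-1}$. Lemma~\ref{lem:pulse} gives
$W\le S_{\tau_*}$ for $|x|<\frac12$. By \eqref{eq:notch}, the function
$W/|1+z|^2$ is bounded. As $M\to\infty$, we have $S_\tau\to S_{\tau_*}$ for
$|x|<\frac12$. By dominated convergence,
\[
I_M=\int\frac{\max\{W-S_\tau,0\}}{|1+z|^2}\dd x\to0 .
\]
Step 1 and Lemma~\ref{lem:notch} now yield
\[
E_\tau(p)\ge\int W|p|^2\dd x-17^2I_M\ge\frac2{(P+Q)^2}-o(1).
\]
The right side exceeds one for large $M$, a contradiction. \hfill\IEEEQED

\section{Proof of Theorem~\ref{th:tf}}\label{app:tf}

\subsection{Part 1}

Put $w=e^{-\pi a^2/2}<0.208$. A Gaussian integral gives
\[
\langle g_u,g_v\rangle=e^{\pi ia^2(v_1u_2-v_2u_1)}\,w^{|u-v|^2}.
\]
Hence,
\[
E(p)=\sum_{m\in\Z^2}w^{|m|^2}\langle U_mp,p\rangle,\qquad
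(U_mp)_v=e^{\pi ia^2(v_1m_2-v_2m_1)}p_{v+m}.
\]
The operators $U_m$ are unitary on $\ell^2(\Z^2)$, and $U_{km}=U_m^k$ for all
integers $k$.

We group the terms with $m\ne0$ by lines through the origin. Let $m$ be a
primitive vector and $b=w^{|m|^2}$. Write the spectral variable of $U_m$ as
$-e^{i\psi}$. The nonzero multiples of $m$ then contribute the function
$2\sum_{k\ge1}(-1)^kb^{k^2}\cos k\psi$. We use $-\cos k\psi\ge-1$ for odd
$k\ge3$ and $\cos k\psi\ge1-k^2(1-\cos\psi)$ for even $k$. Since
$\sum_{k\text{ even},\,k\ge2}k^2b^{k^2}\le0.04\,b$, the function is at least
\[
2\sum_{k\ge1}(-1)^kb^{k^2}+0.96\,b\,|1-e^{i\psi}|^2 .
\]
We sum over all lines and keep the last term only for the two axes. This gives
\begin{equation}\label{eq:tf}
E(p)\ge c\,\|p\|^2+0.96\,w\big(\|p+U_{(1,0)}p\|^2+\|p+U_{(0,1)}p\|^2\big).
\end{equation}
Here $c$ is the sum of $\pm w^{|m|^2}$ over $m\in\Z^2$, with the plus sign
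exactly when $m\in2\Z^2$. Thus,
\[
c=2\theta_e^2-\theta^2,\qquad\theta=\sum_{k\in\Z}w^{k^2},\qquad
\theta_e=\sum_{k\in\Z}w^{4k^2}.
\]

For $a=1$, Poisson summation gives $\theta=\sqrt2\,\theta_e$, so $c=0$. By
Jacobi's triple product identity,
\[
\frac{2\theta_e-\theta}\theta=\frac{\sum_k(-1)^kw^{k^2}}{\sum_kw^{k^2}}
=\prod_{j\ge1}\Big(\frac{1-w^{2j-1}}{1+w^{2j-1}}\Big)^2,
\]
which increases with $a$. Hence, $c\ge0$ for all $a\ge1$. Furthermore,
$\theta\le1+2.02\,w$ and $\theta_e\ge1$, so $c\ge2-\theta^2\ge1-4.9\,w$.

If $p$ has a single nonzero entry, then $E(p)\ge1$ is clear. Otherwise,
$\|p\|^2\ge2$, and the support of $p$ meets at least three rows and columns in
total. Each of them contributes at least $2$ to the bracket in \eqref{eq:tf},
through its first and its last nonzero entry. Therefore,
\[
E(p)\ge2(1-4.9\,w)+5.76\,w=2-4.04\,w>1 .
\]
Additional phases of the pulses can be absorbed in $p$.

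\subsection{Part 2}

Consider the $N=(1+o(1))\pi R^2/a^2$ indices with $a|u|\le R$, where
$R\to\infty$. Fix $\sigma\in(1,a^{-2})$ and put
$\ell=\lfloor\sigma\pi R^2\rfloor$. The squared moduli of the Hermite
coefficients of $g_u$ form a Poisson distribution with mean
$\pi a^2|u|^2\le\pi R^2$; see \cite[Sec.~3.4]{groechenig}. By the Chernoff
bound, for large $R$ the energy of $g_u$ outside the span of the first $\ell$
Hermite functions is at most $e^{-c_1R^2}$, where $c_1>0$ depends only on
$\sigma$.

The Gram matrix $\Gamma$ of the $N$ pulses is thus the sum of two positive
semidefinite matrices, one of rank at most $\ell$ and one of trace at most
$Ne^{-c_1R^2}$. Hence, at least $N-\ell$ eigenvalues of $\Gamma$ are at most
$Ne^{-c_1R^2}$, and all of them are at most $N$. The matrix is positive
definite, since finitely many time-frequency shifts of a Gaussian are linearly
independent. As a real form in $2N$ variables, $E$ has determinant
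$(\det\Gamma)^2$. By Minkowski's theorem, some nonzero array $p$ with entries in
$\Z[i]$ satisfies
\[
E(p)\le2N(\det\Gamma)^{1/N}\le2N^2e^{-c_1R^2(1-\ell/N)} .
\]
Since $\ell/N\to\sigma a^2<1$, the right side tends to zero. Each such array is
an error array of square $M^2$-QAM for all large $M$. Additional phases of the
pulses do not change the eigenvalues of $\Gamma$. \hfill\IEEEQED

\end{document}
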